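\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nor}{\mathfrak{N}_{T^{\lambda}}}
\newcommand{\Haar}{\mathfrak{H}_{T^{\lambda}}^{\mathcal{D},\operatorname{glob}}}
\newcommand{\Cube}{\mathfrak{T}_{T^{\lambda}}^{\mathcal{D},\operatorname{glob}}}
\newcommand{\Loc}{\mathfrak{T}_{T^{\lambda}}^{\mathcal{D},\operatorname{loc}}}
\newcommand{\Alp}{\mathfrak{A}_{T^{\lambda};\kappa}^{\mathcal{D},\operatorname{glob}}}

\begin{document}
\title{A short proof of the Haar basis testing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

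\begin{abstract}
Let $\sigma$ and $\omega$ be doubling measures on $\bR^n$ and let $\cD$ be a
single dyadic grid. Alexis, Luna-Garcia and Sawyer proved that the two-weight
norm of the vector Riesz transform of order $\lambda\neq1$ is comparable to the
sum of its Haar testing characteristics,
\[
\mathfrak{N}_{\mathbf{R}^{\lambda,n}}(\sigma,\omega)\approx
\mathfrak{H}_{\mathbf{R}^{\lambda,n}}^{\cD,\operatorname{glob}}(\sigma,\omega)
+\mathfrak{H}_{\mathbf{R}^{\lambda,n}}^{\cD,\operatorname{glob}}(\omega,\sigma),
\]
by a reduction to the $T1$ theorem of Lacey and Wick. We give a short,
self-contained proof that quotes no $T1$ theorem and uses no random grids,
corona decompositions or energy conditions. It applies to every smooth Stein
elliptic operator, and includes the order $\lambda=1$.

The corresponding theorem for weighted Alpert wavelets follows in a few lines.
\end{abstract}

\maketitle
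\tableofcontents

\section{Introduction: testing on an orthonormal basis}

Let $T$ be an operator between two Hilbert spaces with orthonormal bases
$\mathcal{O}_1$ and $\mathcal{O}_2$. The inequality
\begin{equation}\label{basis}
\|T\|\leq C\Big(\sup_{e\in\mathcal{O}_1}\|Te\|
+\sup_{e\in\mathcal{O}_2}\|T^{\ast}e\|\Big)
\end{equation}
says that the norm of the matrix of $T$ is controlled by the lengths of its rows
and columns. No constant $C$ serves for all matrices: the $m\times m$ matrix of
ones has norm $m$, while its rows and columns have length $\sqrt m$. Alexis,
Luna-Garcia and Sawyer \cite[Theorem 1]{AlLuSa} found a natural setting in which
\eqref{basis} does hold. The spaces are $L^2(\sigma)$ and $L^2(\omega)$ for
doubling measures $\sigma$ and $\omega$, the bases are the weighted Haar bases
of one dyadic grid, and the operator is the vector Riesz transform of fractional
order $\lambda\neq1$, with a supremum over truncations on each side. Our purpose
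is to give a simple proof of their theorem, which is contained in Theorem
\ref{main} of Section \ref{sec:main}.

The argument of \cite{AlLuSa} has three stages. First, a construction with cubes
placed along a narrow cone, together with gradient ellipticity of the kernel,
shows that Haar testing implies the Muckenhoupt condition and testing on dyadic
cubes. Second, an absorption argument passes from dyadic cubes to all cubes.
Third, the $T1$ theorem of Lacey and Wick \cite{LaWi} is invoked. Most of the
difficulty lies in this last theorem. Its proof, like the proof for doubling
measures by Sawyer and Wick \cite{SaWi}, uses the random grids and corona
decompositions of Nazarov, Treil and Volberg \cite{NTV}, and it controls the
resulting stopping form by means of special properties of the Riesz kernel. For
general smooth kernels, the theorem of Alexis, Sawyer and Uriarte-Tuero
\cite{AlSaUr} requires one of the two tests to run over indicators of arbitrary
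subsets of cubes.

We also pass through indicators of dyadic cubes. The first stage becomes a
geometric series, obtained by expanding the indicator of a cube in the Haar
wavelets of its ancestors. The second stage is not needed. The third is replaced
by a direct argument on the given grid, based on the following observation. When
a coarse piece of $f$ is paired with a fine piece of $g$, one would like the
former to be a Haar function, since constants can be taken outside the operator,
and the latter to have many vanishing moments, so that the decay of the kernel
beats the growth of the measure. Both can be arranged. We expand $f$ and $g$ in
Haar functions, cut the double sum along the diagonal, and only then, in each
half separately, expand the finer function again in piecewise polynomials. The
error is controlled by an elementary square function. What remains is a
paraproduct and a second elementary square function, and there is no stopping
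form. Apart from basic real analysis, we use only the completeness of the Haar
system and the dyadic Carleson embedding theorem.

Several of the ingredients have a history. Weighted Alpert wavelets are due to
Rahm, Sawyer and Wick \cite{RaSaWi}, and it was Sawyer \cite{Saw} who observed
that enough vanishing moments make the tails of a doubling measure harmless.
Summing a Haar expansion by generations goes back to Figiel \cite{Fig} and to
Beylkin, Coifman and Rokhlin \cite{BeCoRo}, and subtracting $T1$ times an average
is the device of Coifman and Meyer \cite{CoMe}. The work closest to ours in
method is the recent $T1$ theorem of Li, Shen, Volberg and Wick \cite{LiShVoWi}
for the Riesz transform and arbitrary Radon measures; see also \cite{LiSaShWi}.
They too avoid energy by combining ordinary averages on large cubes with
polynomial cancellation on small ones, and then passing from averages to
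polynomial projections. In their much more general setting this takes good
cubes, a selection of generations in the dyadic tree, a matrix Carleson
embedding, and polynomial testing conditions, which they verify by an induction
over semialgebraic sets. None of these appears here. In particular, the proof of
Theorem \ref{main} never applies the operator to a nonconstant polynomial.

In Section \ref{sec:alpert} we deduce the Alpert testing theorem
\cite[Theorem 6]{AlLuSa}, and in Section \ref{sec:remarks} the local $T1$ theorem
for doubling measures. Neither section is needed for the main result.

\section{Preliminaries: operators, doubling measures and projections}

All cubes are half-open with sides parallel to the axes. We write $c_Q$,
$\ell(Q)$ and $|Q|_\mu$ for the center, side length and $\mu$-measure of $Q$, and
$tQ$ for its concentric dilate. The norm and inner product of the real space
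$L^2(\mu)$ are $\|\cdot\|_\mu$ and $\langle\cdot,\cdot\rangle_\mu$. Constants
hidden in $\lesssim$ and $\approx$ depend only on the dimensions, the doubling
constants, the constants in \eqref{CZ} and \eqref{Stein}, and the integer
$\kappa$ where it occurs.

\subsection{The operators: smooth fractional kernels and their truncations}

Let $0\leq\lambda<n$. A $\lambda$-fractional Calder\'on-Zygmund operator
$T^\lambda$ is given by an $\bR^d$-valued kernel $K^\lambda(x,y)$, smooth for
$x\neq y$ in $\bR^n$, such that
\begin{equation}\label{CZ}
|\nabla_x^mK^\lambda(x,y)|+|\nabla_y^mK^\lambda(x,y)|
\leq C_m|x-y|^{\lambda-n-m},\qquad m\geq0,
\end{equation}
together with a family of \emph{admissible truncations}
$K^\lambda_{\varepsilon,R}$. These are smooth kernels that vanish unless
$\varepsilon\leq|x-y|\leq R$, obey \eqref{CZ} uniformly, and tend to $K^\lambda$
off the diagonal as $\varepsilon\to0$ and $R\to\infty$. For each truncation put
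\[
T^\lambda_\sigma f(x)\equiv\int K^\lambda_{\varepsilon,R}(x,y)f(y)\,d\sigma(y),
\qquad
T^{\lambda,\ast}_\omega g(y)\equiv
\int K^\lambda_{\varepsilon,R}(x,y)g(x)\,d\omega(x).
\]
These integrals converge at every point for locally integrable $f$ and $g$. As
in \cite{AlLuSa}, the operator stands for the whole family of its truncations.
Thus $\Nor(\sigma,\omega)$ is the supremum of their norms from $L^2(\sigma)$ to
$L^2(\omega)$, and each testing characteristic below includes a supremum over
truncations.

The operator is \emph{Stein elliptic} if, for some unit vector $\mathbf v$ and
some $c>0$,
\begin{equation}\label{Stein}
|K^\lambda(x,x+t\mathbf v)|\geq c\,t^{\lambda-n},\qquad x\in\bR^n,\ t>0.
\end{equation}
Its adjoint is then Stein elliptic in the direction $-\mathbf v$. The vector
Riesz transform $\mathbf R^{\lambda,n}$, whose kernel is
$(x-y)/|x-y|^{n+1-\lambda}$, satisfies \eqref{CZ} and \eqref{Stein} for every
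$\lambda\in[0,n)$.

\subsection{Dyadic cubes and doubling measures}

Fix a dyadic grid $\cD=\bigcup_{k\in\mathbb Z}\cD_k$. Here $\cD_k$ is a partition
of $\bR^n$ into cubes of side $2^{-k}$, each of which is the union of $2^n$
children in $\cD_{k+1}$. Fix also nonzero, locally finite doubling measures
$\sigma$ and $\omega$, and let $\mu$ denote either of them. Choose $D\geq1$ so
that $|2Q|_\mu\leq2^D|Q|_\mu$ for all cubes $Q$ and both measures, and set
$\theta\equiv1-4^{-D}\in[\frac34,1)$.

For $Q\in\cD$ and $s\geq0$, let $Q^{(s)}$ be the ancestor of $Q$ of side
$2^s\ell(Q)$, and let $\partial_sQ$ be the union of the dyadic subcubes of $Q$ of
side $2^{-s}\ell(Q)$ that touch the boundary of $Q$. Then
\begin{equation}\label{decay}
|Q|_\mu\leq\theta^s|Q^{(s)}|_\mu
\qquad\text{and}\qquad
|\partial_sQ|_\mu\leq2n\,\theta^s|Q|_\mu .
\end{equation}
Indeed, $Q\subset4Q'$ for each child $Q'$ of $Q$, so discarding at least one
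child leaves at most the fraction $\theta$ of the mass. Iterating this gives the
first inequality, and iterating it along each of the $2n$ faces gives the second.

For two cubes $J,L\in\cD_k$ define
\[
\rho_{JL}\equiv1+2^k|c_J-c_L|_\infty,\qquad
m^\mu_{JL}\equiv\min\{|J|_\mu,|L|_\mu\}.
\]
We have $L\subset2\rho_{JL}J$. In particular, for fixed $J$, at most $(2t)^n$
cubes $L$ have $\rho_{JL}\leq t$. It follows that
\begin{equation}\label{rho}
|L|_\mu\lesssim\rho_{JL}^D\,m^\mu_{JL}
\qquad\text{and}\qquad
\sum_{L\in\cD_k:\ \rho_{JL}\geq t}\rho_{JL}^{-n-1}\lesssim\frac1t
\quad\text{for }t\geq1.
\end{equation}

We also need a known inequality for polynomials $p$ of degree less than $\kappa$
(see \cite{Saw}):
\begin{equation}\label{poly}
\ell(Q)\sup_Q|\nabla p|\lesssim\sup_Q|p|
\lesssim|Q|_\mu^{-1/2}\|\one_Qp\|_\mu .
\end{equation}
The first bound holds by scaling and finite dimensionality. It shows that
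$|p|\geq\frac12\sup_Q|p|$ on a subcube of side comparable to $\ell(Q)$, and the
second bound follows by doubling.

\subsection{Projections and testing characteristics}

Write $f_Q$ for the $\mu$-average over $Q$ of a function $f\in L^2(\mu)$, and put
\[
\bE^\mu_kf\equiv\sum_{Q\in\cD_k}f_Q\one_Q,\qquad
\bD^\mu_k\equiv\bE^\mu_k-\bE^\mu_{k-1}.
\]
A \emph{Haar wavelet} $h^\mu_I$ on $I\in\cD$ is a linear combination of the
indicators of the children of $I$ that has $\mu$-mean zero and norm one. We call
a finite linear combination of Haar wavelets a \emph{Haar sum}. Haar sums are
dense in $L^2(\mu)$, because $|Q^{(s)}|_\mu\to\infty$ for each $Q$. For a Haar sum
$f$, the expansion $f=\sum_j\bD^\mu_jf$ is finite and orthogonal.

The dyadic Carleson embedding theorem states that, for numbers $a_J\geq0$,
\begin{equation}\label{Carleson}
\sum_{J\in\cD}a_J|f_J|^2\leq
4\Big(\sup_{Q\in\cD}\frac1{|Q|_\mu}\sum_{J\in\cD:\ J\subset Q}a_J\Big)
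\|f\|_\mu^2 .
\end{equation}

Given an integer $\kappa\geq1$, let $\bP^\mu_k$ be the orthogonal projection of
$L^2(\mu)$ onto the functions that agree on each cube of $\cD_k$ with a polynomial
of degree less than $\kappa$. These projections increase with $k$ and act on each
cube of $\cD_k$ separately. Hence the \emph{Alpert projections}
\[
\triangle^\mu_J\equiv\one_J(\bP^\mu_{k+1}-\bP^\mu_k),
\qquad J\in\cD_k,\ k\in\mathbb Z,
\]
are mutually orthogonal projections. The function $\triangle^\mu_Ju$ depends only
on $\one_Ju$, and it vanishes if $u$ is a polynomial of degree less than $\kappa$.
So for locally square integrable $u$ and $Q\in\cD$, Bessel's inequality gives
\begin{equation}\label{Bessel}
\sum_{J\in\cD:\ J\subset Q}\|\triangle^\mu_Ju\|_\mu^2\leq e^\mu_Q(u)^2,
\qquad\text{where }
e^\mu_Q(u)\equiv\inf_{\deg p<\kappa}\|\one_Q(u-p)\|_\mu .
\end{equation}
Note that $e_Q^\mu$ is a seminorm.

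The Haar testing, cube testing and Muckenhoupt characteristics are
\begin{gather*}
\Haar(\sigma,\omega)\equiv\sup_{I\in\cD}\sup_{h^\sigma_I}
\|T^\lambda_\sigma h^\sigma_I\|_\omega,\qquad
\Cube(\sigma,\omega)\equiv\sup_{Q\in\cD}
\frac{\|T^\lambda_\sigma\one_Q\|_\omega}{|Q|_\sigma^{1/2}},\\
A_2^\lambda(\sigma,\omega)\equiv\sup_{\text{all cubes }Q}
\frac{|Q|_\sigma^{1/2}|Q|_\omega^{1/2}}{\ell(Q)^{n-\lambda}} .
\end{gather*}
When the arguments are $(\omega,\sigma)$, the measures are interchanged and
$T^{\lambda,\ast}_\omega$ replaces $T^\lambda_\sigma$. Restricting the
$h^\sigma_I$ to one fixed orthonormal Haar basis changes the first characteristic
by a factor of at most $2^{n/2}$.

\section{Main results: Haar testing}\label{sec:main}

The case $T^\lambda=\mathbf R^{\lambda,n}$, $\lambda\neq1$, of the next theorem is
\cite[Theorem 1]{AlLuSa}.

\begin{theorem}\label{main}
Let $0\leq\lambda<n$ and let $T^\lambda$ be a Stein elliptic $\lambda$-fractional
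Calder\'on-Zygmund operator on $\bR^n$. For all doubling measures $\sigma,\omega$
and every dyadic grid $\cD$,
\[
\Nor(\sigma,\omega)\approx\Haar(\sigma,\omega)+\Haar(\omega,\sigma).
\]
\end{theorem}

Each term on the right is at most a constant times the norm. For the converse,
apply the following two theorems: the first to $T^\lambda$ and to its adjoint,
and then the second to each component of each truncation, with $B$ a constant
multiple of $\Haar(\sigma,\omega)+\Haar(\omega,\sigma)$.

\begin{theorem}\label{HtoT}
Under the hypotheses of Theorem \ref{main},
\[
A_2^\lambda(\sigma,\omega)\lesssim\Cube(\sigma,\omega)
\lesssim\Haar(\sigma,\omega).
\]
\end{theorem}

\begin{theorem}\label{TtoN}
Let $\sigma,\omega$ be doubling, and let $T$ be one scalar component of one
admissible truncation of a $\lambda$-fractional Calder\'on-Zygmund operator, not
necessarily elliptic. Suppose that $A_2^\lambda(\sigma,\omega)\leq B$ and that
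\begin{equation}\label{test}
\|\one_{7Q}T_\sigma\one_Q\|_\omega\leq B|Q|_\sigma^{1/2},\qquad
\|\one_{7Q}T^\ast_\omega\one_Q\|_\sigma\leq B|Q|_\omega^{1/2},\qquad Q\in\cD.
\end{equation}
Then $\|T_\sigma f\|_\omega\lesssim B\|f\|_\sigma$ for all $f\in L^2(\sigma)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{HtoT}]
Fix $Q\in\cD$ and a truncation, and let
$\varphi_s\equiv\one_{Q^{(s)}}/|Q^{(s)}|_\sigma$. The difference
$\varphi_s-\varphi_{s+1}$ is a multiple of a Haar wavelet on $Q^{(s+1)}$, and by
\eqref{decay},
\[
\|\varphi_s-\varphi_{s+1}\|_\sigma^2
=\frac1{|Q^{(s)}|_\sigma}-\frac1{|Q^{(s+1)}|_\sigma}
\leq\frac{\theta^s}{|Q|_\sigma}.
\]
Since $\varphi_s\to0$ uniformly and the kernel is truncated,
$T^\lambda_\sigma\varphi_s\to0$ pointwise. Hence
$T^\lambda_\sigma\varphi_0=\sum_{s\geq0}T^\lambda_\sigma(\varphi_s-\varphi_{s+1})$
at every point, and Minkowski's inequality gives the second assertion:
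\[
\|T^\lambda_\sigma\one_Q\|_\omega
=|Q|_\sigma\|T^\lambda_\sigma\varphi_0\|_\omega
\leq\Haar(\sigma,\omega)\,|Q|_\sigma^{1/2}\sum_{s\geq0}\theta^{s/2}.
\]

The first assertion follows by a standard argument. Put $t\equiv M\ell(Q)$ and
$Q'\equiv Q-t\mathbf v$, where $M\geq2\sqrt n$. If $x\in Q'$, then
$x+t\mathbf v\in Q$ and $\operatorname{dist}(x,Q)\geq t/2$. By \eqref{CZ}, we can
fix $M\approx1$ so large that
\[
|K^\lambda(x,y)-K^\lambda(x,x+t\mathbf v)|\leq CM^{-1}t^{\lambda-n}
\leq\tfrac c2\,t^{\lambda-n},\qquad x\in Q',\ y\in Q.
\]
Then \eqref{Stein} gives
$|\int_QK^\lambda(x,y)\,d\sigma(y)|\geq\frac c2t^{\lambda-n}|Q|_\sigma$ on $Q'$.
The truncations converge boundedly to $K^\lambda$ on $Q'\times Q$, so
\[
\ell(Q)^{\lambda-n}|Q|_\sigma|Q'|_\omega^{1/2}
\lesssim\Cube(\sigma,\omega)\,|Q|_\sigma^{1/2}.
\]
Finally, any cube $P$ contains some $Q\in\cD$ with $\ell(Q)\geq\ell(P)/8$, and
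then $|P|_\sigma\lesssim|Q|_\sigma$ and $|P|_\omega\lesssim|Q'|_\omega$ by
doubling.
\end{proof}

For the rest of this section, $\kappa$ is the least integer such that
\begin{equation}\label{kappa}
\kappa\geq n+1+D/2 .
\end{equation}
Theorem \ref{TtoN} rests on two lemmas. The first involves only one measure, and
the second only one generation of cubes.

\begin{lemma}\label{square}
Let $f\in L^2(\mu)$ be a Haar sum, and define
\[
U_k(f)\equiv\|(\bP^\mu_k-\bE^\mu_k)f\|_\mu,\qquad
V_k(f)\equiv\Big(\sum_{J,L\in\cD_k}\rho_{JL}^{-n-1}\,m^\mu_{JL}\,
|f_J-f_L|^2\Big)^{1/2}.
\]
Then $\sum_{k\in\mathbb Z}\big(U_k(f)^2+V_k(f)^2\big)\lesssim\|f\|_\mu^2$.
\end{lemma}

\begin{proof}
Both $U_k$ and $V_k$ are seminorms, and
$\sum_j\|\bD^\mu_jf\|_\mu^2=\|f\|_\mu^2$. By Young's convolution inequality on
$\mathbb Z$, it is enough to show that $u\equiv\bD^\mu_jf$ satisfies
\[
U_k(u)+V_k(u)\lesssim\theta^{|j-k|/4}\|u\|_\mu .
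\]
Recall that $u$ is constant on the cubes of $\cD_j$, that $\bE^\mu_{j-1}u=0$, and
that $\theta>\frac12$.

Consider $U_k$. If $k\geq j$, both projections fix $u$, so $U_k(u)=0$. If $k<j$,
then $U_k(u)=\|v\|_\mu$ with $v\equiv\bP^\mu_ku$. On each $Q\in\cD_k$,
\eqref{poly} gives
\[
|v-\bE^\mu_{j-1}v|\lesssim2^{-j}\sup_Q|\nabla v|
\lesssim2^{k-j}|Q|_\mu^{-1/2}\|\one_Qv\|_\mu .
\]
Therefore
\[
\|v\|_\mu^2=\langle u,v\rangle_\mu=\langle u,v-\bE^\mu_{j-1}v\rangle_\mu
\lesssim2^{k-j}\|u\|_\mu\|v\|_\mu ,
\]
and so $U_k(u)\lesssim2^{k-j}\|u\|_\mu$.

Now consider $V_k$. If $k<j$, all the averages vanish and $V_k(u)=0$. If
$k\geq j$, only pairs $J,L$ lying in different cubes of $\cD_j$ contribute. Since
$m^\mu_{JL}|u_J-u_L|^2\leq2|J|_\mu u_J^2+2|L|_\mu u_L^2$, symmetry gives
\[
V_k(u)^2\leq4\sum_{I\in\cD_j}u_I^2\sum_{J\in\cD_k:\ J\subset I}|J|_\mu
\sum_{L\in\cD_k:\ L\not\subset I}\rho_{JL}^{-n-1}.
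\]
Let $s\equiv\lfloor(k-j)/2\rfloor$. By \eqref{rho}, the innermost sum is always
$\lesssim1$. If $J\not\subset\partial_sI$, then
$\rho_{JL}\geq2^{k-j-s}\geq2^s$ in each of its terms, and it is
$\lesssim2^{-s}$. Hence, by \eqref{decay},
\[
V_k(u)^2\lesssim\sum_{I\in\cD_j}u_I^2\big(|\partial_sI|_\mu+2^{-s}|I|_\mu\big)
\lesssim\theta^s\|u\|_\mu^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{single}
Under the hypotheses of Theorem \ref{TtoN}, the following hold for every
$k\in\mathbb Z$:
\begin{align}
\|T_\sigma\bD^\sigma_kf\|_\omega&\lesssim B\,\|\bD^\sigma_kf\|_\sigma
&&\text{for Haar sums }f,\label{generation}\\
e^\omega_J(T_\sigma\one_L)&\lesssim B\,\rho_{JL}^{-n-1}(m^\sigma_{JL})^{1/2}
&&\text{for }J,L\in\cD_k.\label{Taylor}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathsf A_ru(x)\equiv r^{\lambda-n}\int_{|x-y|\leq r}|u(y)|\,d\sigma(y)$, and
let $Q_y$ be the cube of side $5r$ centered at $y$. By Cauchy-Schwarz and Fubini,
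\begin{equation}\label{average}
\|\mathsf A_ru\|_\omega^2\leq
r^{2(\lambda-n)}\int|u(y)|^2\,|Q_y|_\sigma|Q_y|_\omega\,d\sigma(y)
\lesssim A_2^\lambda(\sigma,\omega)^2\|u\|_\sigma^2 .
\end{equation}

Take $u\equiv\bD^\sigma_kf$ and $I\in\cD_{k-1}$, and put $\ell\equiv2^{1-k}$. On
each child $Q$ of $I$ the function $u$ is constant, and $3I\subset7Q$. So
\eqref{test} gives
$\|\one_{3I}T_\sigma(\one_Iu)\|_\omega\lesssim B\|\one_Iu\|_\sigma$. For
$x\notin3I$, we use $\int_Iu\,d\sigma=0$ to subtract the value of the kernel at
$(x,c_I)$, and \eqref{CZ} gives
\[
|T_\sigma(\one_Iu)(x)|\lesssim
\int_I\frac{\ell\,|u(y)|}{|x-y|^{n-\lambda+1}}\,d\sigma(y).
\]
Here $|x-y|\geq\ell$. Summing in $I$ and splitting into dyadic annuli, we obtain
\[
|T_\sigma u|\lesssim\sum_{I\in\cD_{k-1}}\one_{3I}|T_\sigma(\one_Iu)|
+\sum_{s\geq1}2^{-s}\mathsf A_{2^s\ell}\,u .
\]
Now \eqref{generation} follows from the bounded overlap of the cubes $3I$ and
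from \eqref{average}.

For \eqref{Taylor}, write $\rho\equiv\rho_{JL}$. By \eqref{rho} and \eqref{kappa},
it suffices to prove
\[
e^\omega_J(T_\sigma\one_L)\lesssim B\rho^{-\kappa}|L|_\sigma^{1/2}.
\]
If $\rho\leq3$, then $J\subset7L$, and this follows from \eqref{test} on taking
$p=0$. If $\rho>3$, then $|x-y|\geq\rho\,\ell(J)/3$ for $x\in J$ and $y\in L$. We
take for $p$ the Taylor polynomial of $T_\sigma\one_L$ at $c_J$ of degree
$\kappa-1$, and obtain from \eqref{CZ} that
\[
e^\omega_J(T_\sigma\one_L)\lesssim
\ell(J)^\kappa\sup_J|\nabla^\kappa T_\sigma\one_L|\;|J|_\omega^{1/2}
\lesssim\rho^{-\kappa}\,
\frac{|L|_\sigma^{1/2}|J|_\omega^{1/2}}{(\rho\,\ell(J))^{n-\lambda}}\,
|L|_\sigma^{1/2}.
\]
The fraction is $\lesssim A_2^\lambda(\sigma,\omega)\leq B$, since
$J\cup L\subset2\rho J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TtoN}]
It is enough to show that
$|\langle T_\sigma f,g\rangle_\omega|\lesssim B\|f\|_\sigma\|g\|_\omega$ for Haar
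sums $f\in L^2(\sigma)$ and $g\in L^2(\omega)$. Indeed, $T_\sigma f$ is then
bounded with compact support, so duality gives the theorem for Haar sums $f$.
Fatou's lemma extends it to all $f$, because convergence in $L^2(\sigma)$ implies
pointwise convergence of the images under a truncated operator.

Split the finite sum
\[
\langle T_\sigma f,g\rangle_\omega
=\sum_{j,k}\langle T_\sigma\bD^\sigma_jf,\bD^\omega_kg\rangle_\omega
\]
according to whether $k=j$, $k>j$ or $k<j$. The first part has the required bound
by \eqref{generation} and Cauchy-Schwarz. The other two parts are exchanged when
$(T,\sigma,f)$ and $(T^\ast,\omega,g)$ are exchanged, and the hypotheses are
symmetric. So we need only treat the part $k>j$, which is
\[
\mathsf B(f,g)\equiv
\sum_j\langle T_\sigma\bD^\sigma_jf,\,g-\bE^\omega_jg\rangle_\omega .
\]

At this point we expand $g$ a second time. Since $\bP^\omega_kg=g$ for large $k$,
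\[
g-\bE^\omega_jg=(\bP^\omega_j-\bE^\omega_j)g
+\sum_{k\geq j}\sum_{J\in\cD_k}\triangle^\omega_Jg ,
\]
with finitely many nonzero terms. Inserting this and using
$\sum_{j\leq k}\bD^\sigma_jf=\bE^\sigma_kf$, we get
\begin{equation}\label{key}
\mathsf B(f,g)=
\sum_j\langle T_\sigma\bD^\sigma_jf,(\bP^\omega_j-\bE^\omega_j)g\rangle_\omega
+\sum_k\sum_{J\in\cD_k}
\langle\triangle^\omega_JT_\sigma\bE^\sigma_kf,\triangle^\omega_Jg\rangle_\omega .
\end{equation}
By \eqref{generation} and Lemma \ref{square}, the absolute value of the first sum
is
\[
\lesssim B\sum_j\|\bD^\sigma_jf\|_\sigma\,U_j(g)
\lesssim B\|f\|_\sigma\|g\|_\omega .
\]
Since $\sum_J\|\triangle^\omega_Jg\|_\omega^2\leq\|g\|_\omega^2$, the second sum
has the same bound once we show that
\begin{equation}\label{goal}
\sum_k\sum_{J\in\cD_k}\|\triangle^\omega_JT_\sigma\bE^\sigma_kf\|_\omega^2
\lesssim B^2\|f\|_\sigma^2 .
\end{equation}

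On a cube $J\in\cD_k$ we have
\[
T_\sigma\bE^\sigma_kf=f_J\,T_\sigma1+\sum_{L\in\cD_k}(f_L-f_J)\,T_\sigma\one_L ,
\]
where the averages are taken with respect to $\sigma$. Only finitely many terms
are nonzero on $J$, since the kernel is truncated. By \eqref{Bessel},
$\|\triangle^\omega_JT_\sigma\one_L\|_\omega\leq e^\omega_J(T_\sigma\one_L)$. So
\eqref{Taylor}, Cauchy-Schwarz and the bound $\sum_L\rho_{JL}^{-n-1}\lesssim1$
yield
\[
\|\triangle^\omega_JT_\sigma\bE^\sigma_kf\|_\omega^2\lesssim
|f_J|^2\,\|\triangle^\omega_JT_\sigma1\|_\omega^2
+B^2\sum_{L\in\cD_k}\rho_{JL}^{-n-1}\,m^\sigma_{JL}\,|f_L-f_J|^2 .
\]
Now sum over $J$ and $k$. The second terms add up to $B^2\sum_kV_k(f)^2$, which
is $\lesssim B^2\|f\|_\sigma^2$ by Lemma \ref{square}. The first terms obey the
same bound by \eqref{Carleson}, because for every $Q\in\cD$, \eqref{Bessel},
\eqref{Taylor} and \eqref{rho} give
\[
\sum_{J\in\cD:\ J\subset Q}\|\triangle^\omega_JT_\sigma1\|_\omega^2
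\leq e^\omega_Q(T_\sigma1)^2
\leq\Big(\sum_{L\in\cD:\ \ell(L)=\ell(Q)}e^\omega_Q(T_\sigma\one_L)\Big)^2
\lesssim B^2|Q|_\sigma .
\]
This proves \eqref{goal}, and with it Theorems \ref{TtoN} and \ref{main}.
\end{proof}

\section{Alpert testing}\label{sec:alpert}

Now let $\kappa$ be any positive integer, unrelated to \eqref{kappa}. A weighted
\emph{$\kappa$-Alpert wavelet} $h^\mu_{I;\kappa}$ on $I\in\cD$ is a unit vector in
the range of the corresponding projection $\triangle^\mu_I$. Define
\[
\Alp(\sigma,\omega)\equiv\sup_{I\in\cD}\sup_{h^\sigma_{I;\kappa}}
\|T^\lambda_\sigma h^\sigma_{I;\kappa}\|_\omega ,
\]
and define the dual characteristic as before. The next theorem contains
\cite[Theorem 6]{AlLuSa}, which is proved there by estimating determinants of
moment matrices. Here the geometric series of Theorem \ref{HtoT} suffices.

\begin{theorem}\label{Alpert}
Under the hypotheses of Theorem \ref{main}, for every $\kappa\geq1$,
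\[
\Nor(\sigma,\omega)\approx\Alp(\sigma,\omega)+\Alp(\omega,\sigma).
\]
\end{theorem}

\begin{proof}
Only the upper bound for the norm needs proof. The triangle inequality gives
$\Haar\leq2^{n/2}\,\Cube$, so by Theorem \ref{main} and symmetry it suffices to
show that $\Cube(\sigma,\omega)\lesssim\Alp(\sigma,\omega)$.

For $Q\in\cD_k$ and $s\geq0$ let $\psi_s\equiv\bP^\sigma_{k-s}\one_Q$. This
function is a polynomial on $Q^{(s)}$ and vanishes elsewhere, and
$\psi_0=\one_Q$. By \eqref{poly},
\[
\|\psi_s\|_\sigma^2=\int_Q\psi_s\,d\sigma
\lesssim|Q|_\sigma\,|Q^{(s)}|_\sigma^{-1/2}\,\|\psi_s\|_\sigma .
\]
With \eqref{decay} and \eqref{poly}, this yields
$\|\psi_s\|_\sigma\lesssim\theta^{s/2}|Q|_\sigma^{1/2}$ and
$\sup|\psi_s|\lesssim\theta^s$. Each difference
$\psi_s-\psi_{s+1}=\triangle^\sigma_{Q^{(s+1)}}\one_Q$ is a multiple of an Alpert
wavelet. Summing as in Theorem \ref{HtoT}, we find
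\[
\|T^\lambda_\sigma\one_Q\|_\omega
\leq\Alp(\sigma,\omega)\sum_{s\geq0}\|\psi_s-\psi_{s+1}\|_\sigma
\lesssim\Alp(\sigma,\omega)\,|Q|_\sigma^{1/2}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In \cite[Section 5]{AlLuSa} it is asked whether Stein ellipticity is enough for
Haar testing to control cube testing and the Muckenhoupt characteristic. Theorem
\ref{HtoT} shows that it is. The same section records the conjecture that the
local $T1$ theorem for doubling measures holds for all Stein elliptic operators.
This follows from Theorem \ref{TtoN} by an absorption argument of the kind used
in \cite[Proposition 5]{AlLuSa}. (We have not tried to determine whether it can
also be extracted from \cite{LiShVoWi}, which contains a polynomial testing
theorem for a class of scalar kernels and a discussion of fractional Riesz
transforms.) Let $\Loc$ be defined like $\Cube$, with
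$\one_QT^\lambda_\sigma\one_Q$ in place of $T^\lambda_\sigma\one_Q$.

\begin{corollary}
For doubling measures $\sigma,\omega$ and any $\lambda$-fractional
Calder\'on-Zygmund operator,
\[
\Nor(\sigma,\omega)\lesssim
A_2^\lambda(\sigma,\omega)+\Loc(\sigma,\omega)+\Loc(\omega,\sigma).
\]
The two sides are comparable if $T^\lambda$ is Stein elliptic.
\end{corollary}

\begin{proof}
Assume that the right side $X$ is finite, and let $T$ be a component of a
truncation. Its norm $N$ is finite by \eqref{average}. Let $Q\in\cD$ and
$s\geq1$. By \eqref{CZ} and \eqref{decay},
\[
|T_\sigma\one_{Q\setminus\partial_sQ}|\lesssim
2^{sn}\ell(Q)^{\lambda-n}|Q|_\sigma\quad\text{on }7Q\setminus Q,
\qquad
\|T_\sigma\one_{\partial_sQ}\|_\omega\lesssim\theta^{s/2}N|Q|_\sigma^{1/2},
\]
and likewise for the adjoint. Together with local testing on $Q$, these bounds
give \eqref{test} with $B\approx2^{sn}X+\theta^{s/2}N$. Theorem \ref{TtoN} now
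yields $N\leq C(2^{sn}X+\theta^{s/2}N)$ with $C$ independent of $s$, and we choose
$s$ so that $C\theta^{s/2}\leq\frac12$. The last assertion follows from Theorem
\ref{HtoT}.
\end{proof}

Theorem \ref{main} also holds for the sharp truncations
$\one_{\{\varepsilon<|x-y|<R\}}K^\lambda$. The proof of Theorem \ref{HtoT} does
not differentiate the truncated kernels, so it applies to them and controls
$A_2^\lambda(\sigma,\omega)$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to
$1$ on $[2,\infty)$. The sharp truncation differs from the admissible truncation
$\chi(|x-y|/\varepsilon)\chi(R/|x-y|)K^\lambda$ by an operator dominated by a
multiple of $\mathsf A_{2\varepsilon}+\mathsf A_R$, which is bounded by
\eqref{average}.

Doubling is used throughout, in \eqref{decay}, \eqref{rho} and \eqref{poly}. The
argument therefore does not address the question, also raised in \cite{AlLuSa},
of Haar testing for general measures.

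\end{document}
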